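\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{core}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\ind}{ind}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{Strong complete mappings of nilpotent groups\\ and groups of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A strong complete mapping of a finite group $G$ is a permutation $\theta$ of $G$ for which $x\mapsto x\theta(x)$ and $x\mapsto x^{-1}\theta(x)$ are both bijective. Evans asked which finite groups have one. The answer is known for abelian groups, but has remained incomplete even for $2$-groups and $3$-groups. We settle the problem for all nilpotent groups and all groups of odd order. Such a group has a strong complete mapping if and only if its Sylow $2$-subgroups and its Sylow $3$-subgroups are trivial or noncyclic, and it is not the dihedral or the quaternion group of order $8$. The proof lifts assignments of cosets to assignments of elements and patches the resulting pieces together.
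\end{abstract}

\section{Introduction}

Let $G$ be a finite group. A \emph{complete mapping} of $G$ is a permutation $\theta$ of $G$ for which $x\mapsto x\theta(x)$ is bijective. It is \emph{strong} if $x\mapsto x^{-1}\theta(x)$ is bijective too. A group with a strong complete mapping is called \emph{strongly admissible}. For $G=\Z_n$, strong complete mappings are the solutions of the toroidal $n$-queens problem, and P\'olya \cite{Polya} showed that they exist exactly when $\gcd(n,6)=1$. In general, $G$ is strongly admissible exactly when some Latin square is orthogonal to both the multiplication table and the normal multiplication table of $G$; see \cite{EvansSurvey,EvansUpdate}.

The groups with a complete mapping are those whose Sylow $2$-subgroups are trivial or noncyclic. This is the Hall--Paige conjecture \cite{HP}, whose proof was completed in \cite{Wilcox,Evans09,BCCSZ}. Evans \cite{Evans12,EvansSurvey} posed the problem of characterizing the strongly admissible groups, and solved it in the abelian case. There the prime $3$ gives a second obstruction.

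\begin{thm}[\cite{Evans12}]
A finite abelian group is strongly admissible if and only if its Sylow $2$-subgroup and its Sylow $3$-subgroup are trivial or noncyclic.
\end{thm}

Much less is known for nonabelian groups. If $\gcd(|G|,6)=1$, then $x\mapsto x^2$ is a strong complete mapping. Akhtar and Gagola \cite{AG} proved that noncyclic $3$-groups are strongly admissible, with the possible exception of the infinite family
\[
L_r=\langle a,b\mid a^{3^{r-1}}=b^3=1,\ bab^{-1}=a^{1+3^{r-2}}\rangle,\qquad r\geq4.
\]
Akhtar, Charboneau and Gagola \cite{ACG} treated the $2$-groups with no cyclic subgroup of index $4$. Evans \cite{EvansUpdate} treated some families of dihedral and quaternion groups, and all groups of order at most $31$. The only one of these existence results that we use is the following special case of the last. Here $D_8$ and $Q_8$ are the dihedral and quaternion groups of order $8$.

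\begin{thm}[\cite{EvansUpdate}]\label{thm:small}
Every noncyclic $2$-group of order at most $16$, other than $D_8$ and $Q_8$, is strongly admissible.
\end{thm}

We prove the following theorem.

\begin{thm}\label{thm:main}
Let $G=P\times O$, where $P$ is a finite $2$-group and $O$ is a group of odd order. Then $G$ is strongly admissible if and only if its Sylow $2$-subgroups and its Sylow $3$-subgroups are trivial or noncyclic, and $G\not\cong D_8,Q_8$.
\end{thm}

\begin{core}\label{cor:main}
\begin{enumerate}
\item[$(1)$] A group of odd order is strongly admissible if and only if its Sylow $3$-subgroups are trivial or noncyclic.
\item[$(2)$] A finite nilpotent group is strongly admissible if and only if its Sylow $2$-subgroup and its Sylow $3$-subgroup are trivial or noncyclic, and it is not $D_8$ or $Q_8$.
\end{enumerate}
\end{core}

Part (2) covers all groups of prime power order, including those left open in \cite{AG,ACG}. Evans's problem remains open for general groups of even order.

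Our method comes from the work of Wang, Yu and Feng \cite{WYF} on complete mappings stabilizing Sylow $2$-subgroups, which builds on Wilcox \cite{Wilcox}. They solve a matching problem on the cosets of a subgroup that need not be normal, lift the solution to elements, and patch pieces that live on disjoint subsets. For strong complete mappings, the usual quotient construction (see \cite{Evans12,AG}) needs a strongly admissible quotient, which is often unavailable. We therefore use two subgroups $A<B$, with $A$ normal and $|B:A|\in\{2,3\}$. The element $x$ is located only up to a coset of $A$, and $\theta(x)$ only up to a left coset of $B$. This coarser problem can be solved even when the quotient is obstructed. Each coset of $B$ is then divided into halves or thirds in such a way that the solution lifts.

Section~\ref{sec:pre} fixes the terminology and records the necessary conditions. Section~\ref{sec:general} gives the basic lifting constructions, and Section~\ref{sec:three} refines them for normal $3$-subgroups. Groups of odd order are treated in Section~\ref{sec:odd}, and the $2$-part in Section~\ref{sec:even}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:end}.

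\section{Preliminaries}\label{sec:pre}

All groups are finite, and $C_n$ is the cyclic group of order $n$.

\subsection{Matched quadruples}

The four \emph{entries} of a pair $(x,y)\in G\times G$ are $x$, $y$, $xy$ and $x^{-1}y$, in this order.

\begin{defi}
A set $M$ of pairs \emph{matches} a quadruple $(X,Y,U,V)$ of subsets of $G$ if the four entries map $M$ bijectively onto $X$, $Y$, $U$ and $V$, respectively. The quadruple is then called \emph{matched}.
\end{defi}

We identify a strong complete mapping with its graph, which is a set matching $(G,G,G,G)$. Three observations will be used without comment.
\begin{itemize}
\item Matched quadruples that are disjoint in each coordinate can be \emph{patched}: their union is matched.
\item If $(X,Y,U,V)$ is matched, then so is $(X,Yg,Ug,Vg)$ for each $g\in G$.
\item A direct product of strongly admissible groups is strongly admissible.
\end{itemize}

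\subsection{Group-theoretic facts and necessary conditions}

Groups of odd order are solvable \cite{FT}. We also need the following standard results; see \cite[Chapters I, III and IV]{Huppert}.

\begin{lem}\label{lem:facts}
\begin{enumerate}
\item[$(1)$] A noncyclic $p$-group has a normal subgroup isomorphic to $C_p^2$, unless $p=2$ and the group is dihedral, semidihedral or generalized quaternion.
\item[$(2)$] Let $L\geq3$ be a power of $3$. A noncyclic group of order $9L$ with an element of order $3L$ is either $C_{3L}\times C_3$ or a uniquely determined nonabelian group.
\item[$(3)$] {\rm (P. Hall)} Let $F$ be a noncyclic $3$-group whose characteristic abelian subgroups are all cyclic. Then $F=EZ(F)$, where $E=\Omega_1(F)$ is extraspecial of exponent $3$.
\item[$(4)$] If $|R|=16$ and $|R'|=4$, then $R'\cong C_4$ and $R/R'\cong C_2^2$.
\item[$(5)$] {\rm (Burnside)} A group of odd order with a cyclic Sylow $3$-subgroup has a normal $3$-complement.
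\end{enumerate}
\end{lem}

The necessary conditions are known \cite{HP,EvansSurvey,EvansUpdate}. We include the short arguments.

\begin{lem}\label{lem:nec}
The conditions in Theorem~\ref{thm:main} are necessary.
\end{lem}

\begin{proof}
Let $\theta$ be a strong complete mapping of $G=P\times O$. The condition on $P$ holds by \cite{HP}.

Suppose that a Sylow $3$-subgroup is cyclic of order $M>1$. By Lemma~\ref{lem:facts}(5), there is an epimorphism $G\to\Z_M$ whose kernel has order $k$ prime to $3$. Sum the identity $(x+y)^2+(y-x)^2=2x^2+2y^2$ over the images of the pairs in $\theta$. This gives $2k\sum_{i=0}^{M-1}i^2\equiv0\pmod M$, which is false.

Suppose that $G$ is $D_8$ or $Q_8$, with central involution $z$. All squares lie in $\langle z\rangle$. If $x'\theta(x')=x\theta(x)z$, then $x'^2=x^2$, for otherwise $x'^{-1}\theta(x')=x^{-1}\theta(x)$. Both groups contain an element $x$ for which $xz$ is the only other element with the same square. For this $x$ we get $xz\,\theta(xz)=x\theta(x)z$. Hence $\theta(xz)=\theta(x)$, a contradiction.
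\end{proof}

\section{Lifting constructions in general groups}\label{sec:general}

Call a normal subgroup $N$ of $G$ \emph{liftable} if $(xN,yN,xyN,x^{-1}yN)$ is matched for all $x,y\in G$. By right translation, it suffices to check this for $y=1$.

\begin{lem}\label{lem:lift}
Let $N$ be liftable in $G$. The preimage of a matched quadruple of $G/N$ is matched. In particular, if $G/N$ is strongly admissible, then so is $G$; and if $N_1/N$ is liftable in $G/N$, then $N_1$ is liftable in $G$.
\end{lem}

\begin{proof}
Replace each pair $(xN,yN)$ by a set matching $(xN,yN,xyN,x^{-1}yN)$, and patch.
\end{proof}

Let $A$ be an abelian normal subgroup, written additively. Fix $x,y\in G$, put $h=y^{-1}x^{-1}y$, and let $\beta$ be the automorphism $n\mapsto h^{-1}nh$ of $A$. For $(n,m)\in A\times A$, put
\[
\pi_{x,y}(n,m)=(x\cdot yny^{-1},\ ym).
\]
The entries of this pair are $x\cdot y\ell_0y^{-1}$, $y\ell_1$, $xy\ell_2$ and $x^{-1}y\ell_3$, where
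\begin{equation}\label{eq:forms}
\ell_0=n,\qquad \ell_1=m,\qquad \ell_2=m+n,\qquad \ell_3=m-\beta n.
\end{equation}
If $|G|$ is odd, then $1+\beta$ is invertible. In that case $\ell_j$ maps $\ker\ell_k$ isomorphically onto $A$ whenever $j\neq k$.

\begin{lem}\label{lem:field}
Let $A$ be an elementary abelian normal subgroup of $G$, of odd order $q\geq5$. For all $x,y\in G$, there is a subspace $W\leq A\times A$ on which $\ell_0,\ldots,\ell_3$ are bijective. Consequently $A$ is liftable, and so is every normal subgroup of order prime to $6$.
\end{lem}

\begin{proof}
Identify $A$ with $\F_q$. The ratio $\beta(n)/n$ is unchanged when $n\neq0$ is replaced by $-n$, so it takes at most $(q-1)/2<q-2$ values. Choose $\lambda\notin\{0,-1\}$ outside this set of values, and take $W=\{(n,\lambda n):n\in A\}$. The last assertion follows by applying Lemma~\ref{lem:lift} along a chief series.
\end{proof}

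The next definition is the analogue, for our problem, of the coset data in \cite[Proposition~14]{Wilcox} and \cite[Section~3]{WYF}.

\begin{defi}
Let $A\trianglelefteq G$ and $A\leq B\leq G$, with $|B:A|=3$. A \emph{frame} for $(A,B)$ is a set of pairs $(x,y)$, with $x$ running over a transversal of $A$ in $G$, such that each left coset of $B$ contains exactly three of the second entries, three of the third entries and three of the fourth entries, counted with multiplicity.
\end{defi}

\begin{lem}\label{lem:frame}
Let $|G|$ be odd and $A\trianglelefteq G$. If $G/A$ has a nontrivial cyclic Sylow $3$-subgroup, then there is a frame for $(A,B)$ for some $B$.
\end{lem}

\begin{proof}
We may assume that $A=1$. Then $G=K\rtimes C$, where $C=\Z_M$ is a $3$-group and $|K|$ is prime to $6$. Let $B$ be the subgroup of order $3$ in $C$. Take the pairs $(3p+j,p)$ of $C$, with $0\leq p<M/3$ and $0\leq j\leq2$. Their first entries run once through $C$. Each of the other entries $p$, $4p+j$ and $-2p-j$ runs three times through the residues modulo $M/3$.

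By Lemma~\ref{lem:field}, we may replace each of these pairs $(x,y)$ by a set matching $(xK,yK,xyK,x^{-1}yK)$. A coset $gK$ contains exactly one element of each left coset of $B$ in $gKB$. Hence the result is a frame.
\end{proof}

\section{Lifting constructions for normal $3$-subgroups}\label{sec:three}

In this section $|G|$ is odd. Let $A$ be an elementary abelian normal $3$-subgroup. A \emph{linear piece} over $A$ is a set $\pi_{x,y}(W)$, where $W\leq A\times A$ is a subspace on which $\ell_0,\ldots,\ell_3$ are injective, and
\[
\ell_1(W)\cap\ell_2(W)\cap\ell_3(W)\neq0.
\]
We first turn a frame into a union of linear pieces. We then show that linear pieces lift through a central subgroup of order $3$.

\subsection{Lifting a frame}

\begin{pro}\label{pro:frame}
Let $A$ be an elementary abelian normal $3$-subgroup of rank $d\geq4$. Suppose that $G/A$ has a nontrivial cyclic Sylow $3$-subgroup. Then $G$ has a strong complete mapping that is a disjoint union of linear pieces over $A$.
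\end{pro}

\begin{proof}
Take a frame for $(A,B)$ from Lemma~\ref{lem:frame}, and fix $b\in B\setminus A$. For a pair $(x,y)$ of the frame, write $e_1=y$, $e_2=xy$ and $e_3=x^{-1}y$.

Fix a representative $g_\Omega$ of each left coset $\Omega$ of $B$. For each $\Omega$ and each $j\in\{1,2,3\}$, we shall choose a nonzero linear functional $f_{\Omega,j}$ on $A$. It divides $\Omega$ into the three sets
\[
\{g_\Omega mb^i: f_{\Omega,j}(m)=c,\ 0\leq i\leq2\},\qquad c\in\F_3.
\]
Allot these sets, one each, to the three pairs of the frame with $e_j\in\Omega$. By patching, it suffices to match $xA$ with the three sets allotted to $(x,y)$, for every pair of the frame.

Write $e_j=g_\Omega g$ with $g\in B$. Since $e_jmb^i=g_\Omega(gmg^{-1})gb^i$, the $j$th set allotted to $(x,y)$ has the form
\[
\{e_jmb^i:f_j(m)=c_{ij},\ 0\leq i\leq2\},\qquad\text{where } f_j(m)=f_{\Omega,j}(gmg^{-1})
\]
and the $c_{ij}$ are constants. Put $\varphi_j=f_j\circ\ell_j$. We require the following for every pair of the frame.
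\begin{enumerate}
\item[(a)] The functionals $\varphi_1,\varphi_2,\varphi_3$ are linearly independent on $\ker\ell_0$.
\item[(b)] For each $j\in\{1,2,3\}$, the two functionals $\varphi_k$ with $k\neq j$ are linearly independent on $\ker\ell_j$.
\end{enumerate}
Choose all the $f_{\Omega,1}$ arbitrarily, then all the $f_{\Omega,2}$, and then all the $f_{\Omega,3}$. For $k\neq j$, the restriction of $\varphi_j$ to $\ker\ell_k$ determines $f_{\Omega,j}$. So one pair forbids at most $2+2$ nonzero values of $f_{\Omega,2}$, and at most $8+2+2$ nonzero values of $f_{\Omega,3}$. Each functional concerns three pairs, and $36<3^d-1$. Thus (a) and (b) can be achieved.

Now fix $(x,y)$. Put $S=\ker\varphi_1\cap\ker\varphi_2\cap\ker\varphi_3$ and $K_j=S\cap\ker\ell_j$. Then
\[
\dim S=2d-3,\qquad \dim K_0=d-3,\qquad \dim K_1=\dim K_2=\dim K_3=d-2.
\]
We build, one vector at a time, a subspace $W\leq S$ of dimension $d-1$ that meets every $K_j$ trivially. While $\dim W\leq d-2$, the subspaces $W+K_1$, $W+K_2$ and $W+K_3$ are proper in $S$. Together they cover at most $\frac13+\frac29+\frac29$ of $S$. The subspace $W+K_0$ covers at most $\frac19$ of $S$. So some vector lies outside all four subspaces, and we adjoin it to $W$.

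By dimension, $\ell_j(W)=\ker f_j$ for $j=1,2,3$. Also $\ell_0(W)$ is a hyperplane of $A$, and $\ell_0(S)=A$. For $0\leq i\leq2$, the equations $\varphi_j=c_{ij}$ $(j=1,2,3)$ define a coset of $S$. Inside it choose a coset $W_i$ of $W$, in such a way that $\ell_0(W_0)$, $\ell_0(W_1)$ and $\ell_0(W_2)$ are the three cosets of $\ell_0(W)$. By \eqref{eq:forms}, the pairs
\[
(x\cdot yny^{-1},\ ymb^i),\qquad (n,m)\in W_i,\quad 0\leq i\leq2,
\]
match $xA$ with the three allotted sets.

Finally, fix $i$ and let $(x',y')$ be one of the pairs coming from $W_i$. The set of all these pairs is $\pi_{x',y'}(b^{-i}Wb^i)$. It is a linear piece, because three hyperplanes of $A$ have nonzero intersection.
\end{proof}

\subsection{Lifting through a central subgroup}

\begin{lem}\label{lem:quadratic}
Let $w_1,w_2,w_3$ be distinct nonzero vectors of an $\F_3$-space $W$, and let $c:W\to\F_3$ be a polynomial of degree at most $2$. Then $c=Y_1+Y_2+Y_3$, where each $Y_j:W\to\F_3$ is bijective on every line parallel to $w_j$.
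\end{lem}

\begin{proof}
Suppose first that no two of the $w_j$ are parallel. We claim that every polynomial of degree at most $2$ is a sum $c_1+c_2+c_3$, with $c_j$ constant along $w_j$. If the $w_j$ are independent, take them as basis vectors; every monomial omits one of the three corresponding coordinates. Otherwise, after changing signs, we may assume that $w_3=w_1+w_2$. Take $w_1,w_2$ as basis vectors, with coordinates $t_1,t_2$. The only monomial involving both coordinates is $t_1t_2$, and $2t_1t_2=t_1^2+t_2^2-(t_1-t_2)^2$. This proves the claim. Now choose linear functionals $\lambda_j$ with $\lambda_j(w_j)=1$, apply the claim to $c-\lambda_1-\lambda_2-\lambda_3$, and put $Y_j=\lambda_j+c_j$.

In the remaining case we may assume that $w_2=-w_1$, so that $w_3$ is not parallel to $w_1$. Take $w_1,w_3$ as basis vectors, with coordinates $t_1,t_3$. Put $Y_3=t_3+\kappa t_1^2$, where $\kappa$ is the coefficient of $t_1^2$ in $c$. Then $c-Y_3$ is affine on every line parallel to $w_1$. Every affine function on $\F_3$ is a sum of two bijections, which gives $Y_1$ and $Y_2$.
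\end{proof}

\begin{pro}\label{pro:central}
Let $E\trianglelefteq G$ be extraspecial of exponent $3$, with centre $Z=\langle z\rangle$, and put $A=E/Z$. If a quadruple of $G/Z$ is matched by a linear piece over $A$, then its preimage in $G$ is matched. In particular, $E$ is liftable in $G$.
\end{pro}

\begin{proof}
As $|G|$ is odd, $z$ is central in $G$. By Baer's correspondence \cite{Baer}, we may identify $E$ with $A\times\F_3$ so that $z=(0,1)$, automorphisms of $E$ are linear, and
\[
(n,k)(m,t)=(n+m,\ k+t+\omega(n,m))
\]
for an alternating bilinear form $\omega$.

Let the piece be $\pi_{xZ,yZ}(W)$. Define $e_1,e_2,e_3$ as before, and put $(s_1,s_2,s_3)=(0,1,-1)$. Choose a nonzero $a\in\ell_1(W)\cap\ell_2(W)\cap\ell_3(W)$, and let $w_j\in W$ satisfy $\ell_j(w_j)=a$. The $w_j$ are distinct. Indeed, if $w_i=w_j$ with $i\neq j$, then $w_i-(0,a)\in\ker\ell_i\cap\ker\ell_j=0$, which contradicts the injectivity of $\ell_0$ on $W$.

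For each $w=(n,m)\in W$ we shall choose $k,t\in\F_3$. We put $\tilde n=(n,k)$ and $\tilde m=(m,t)$, and take the three pairs
\begin{equation}\label{eq:three}
\bigl(x\cdot y\tilde ny^{-1}z^i,\ y\tilde m(a,0)^i\bigr),\qquad 0\leq i\leq2.
\end{equation}
Their first entries form a full coset of $Z$, as required. For $j=1,2,3$, their $(j+1)$st entries form the left coset $e_jg_j(w)\langle(a,s_j)\rangle$, where
\[
g_j(w)=\bigl(\ell_j(w),\ t+s_jk+q_j(w)\bigr)\in E
\]
and $q_j$ is a polynomial of degree at most $2$ that does not depend on $k,t$.

As $w$ runs along a line parallel to $w_j$, the three elements $g_j(w)$ lie in one coset of $\langle(a,0),z\rangle$. These cosets of order $9$ partition the preimage of $\ell_j(W)$. It therefore suffices to place the three elements in different left cosets of $\langle(a,s_j)\rangle$.

Choose a linear functional $\rho$ on $A$ with $\rho(a)=1$, and put
\[
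\Lambda_j(m,t)=t-\rho(m)\omega(m,a)-s_j\rho(m).
\]
This function is invariant under right multiplication by $(a,s_j)$. The sum $c(w)=\sum_j\Lambda_j(g_j(w))$ does not depend on $k,t$, and is a polynomial of degree at most $2$ in $w$. Moreover, by choosing $t$ and then $k$, we can give the three summands any values with sum $c(w)$. Give them the values $Y_j(w)$ from Lemma~\ref{lem:quadratic}. The pairs \eqref{eq:three} then match the preimage.

The last assertion follows by lifting the linear pieces supplied by Lemma~\ref{lem:field}.
\end{proof}

\section{Groups of odd order}\label{sec:odd}

\subsection{The case of $3$-groups}

We begin with two direct constructions. In both, $\Z_3$ is represented by the integers $-1,0,1$. The abelian case of the first and the groups in the second were already known \cite{Evans12,EvansUpdate}.

\begin{lem}\label{lem:modular}
Let $L\geq3$ be a power of $3$. Then $C_{3L}\times C_3$ is strongly admissible. If $L\geq9$, so is the nonabelian group of order $9L$ with an element of order $3L$.
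\end{lem}

\begin{proof}
For $q\in\Z_{3L}$, put $T=\lfloor q/L\rfloor\in\Z_3$. Define $f(q,j)\in\Z_3$ by the middle column of the following table, in which $j$ runs through $-1,0,1$. The last column follows from the middle one.
\[
\begin{array}{c|c|c}
q\bmod L& f(q,j)-T& f(q-j,j)+j-T\\\hline
-1&(-1,1,0)&(0,1,-1)\\
0&(0,-1,1)&(1,-1,0)\\
\text{otherwise}&(-1,0,1)&(1,0,-1)
\end{array}
\]
In $\Z_{3L}\times\Z_3$, take the pairs
\[
x=(3p+4j,\ f(p+j,j)-j),\qquad y=(p,j).
\]
The first coordinate of $x$ determines $j$ and the residue of $p$ modulo $L$. Since $f(q+L,j)=f(q,j)+1$, the element $x$ runs through the group. Next,
\[
x+y=\bigl(4(p+j),\ f(p+j,j)\bigr),\qquad y-x=\bigl(-2q,\ -f(q-j,j)-j\bigr),
\]
where $q=p+2j$. Both run through the group, because every triple in the table is a permutation of $\Z_3$.

Now let $L\geq9$. By Lemma~\ref{lem:facts}(2), the nonabelian group is $\Z_{3L}\times\Z_3$ with the operation
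\[
x\circ y=x+y+\omega(x,y),\qquad \omega\bigl((n,e),(p,j)\bigr)=\bigl(L(nj-ep),0\bigr).
\]
The inverse of $x$ is $-x$, and $\omega$ vanishes when either argument lies in $Z=\langle(L,0)\rangle$. Replace each pair $(x,y)$ above by $(x',y)$, where $x'=x-\omega(x,y)$. Then $x'\circ y=x+y$ and $(-x')\circ y=y-x$.

The coset $x+Z$ determines $j$ and the residue of $p$ modulo $L/3$, hence modulo $3$. So it determines $\omega(x,y)$. Thus $x\mapsto x'$ is a translation on each coset of $Z$, and is bijective.
\end{proof}

\begin{lem}\label{lem:27}
Both nonabelian groups of order $27$ are strongly admissible.
\end{lem}

\begin{proof}
These groups are $\langle r,a,z\rangle$, where $z$ is central, $a^3=z^3=1$, $ar=raz$, and $r^3=z^\kappa$ with $\kappa\in\{0,1\}$. For $\gamma,i\in\{-1,0,1\}$, put $x=r^\gamma a^nz^k$ and $y=r^iz^Y$, where $n,k,Y\in\Z_3$ are chosen below. Take the $27$ pairs $(xz^h,ya^h)$ with $h\in\Z_3$.

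For fixed $\gamma$ and $i$, the last three entries form the cosets
\[
r^iz^Y\langle a\rangle,\qquad r^{[i+\gamma]}z^U\langle az\rangle,\qquad r^{[i-\gamma]}z^V\langle az^{-1}\rangle,
\]
where $[\,\cdot\,]$ denotes the representative in $\{-1,0,1\}$. Write $i+\gamma=[i+\gamma]+3c$ and $i-\gamma=[i-\gamma]+3c'$. Then $c+c'=i\gamma^2$, and
\[
U=Y+k+n(i-1)+\kappa c,\qquad V=Y-k-n(i-\gamma+1)+\kappa c'.
\]
Hence $Y+U+V=n(\gamma+1)+\kappa i\gamma^2$. Choose
\[
Y=\gamma+\kappa i+(i-1)^2,\qquad
n=\begin{cases}i,&\gamma=-1,\\ \kappa i(1-\gamma)-(2i+\gamma-1),&\gamma\neq-1,\end{cases}
\]
and choose $k$ so that $V=\gamma$. It follows that $U=\gamma-(i+\gamma)^2$.

For fixed $\gamma$, the map $i\mapsto n$ is bijective, so the first entries are distinct. For fixed $i$, $i+\gamma$ or $i-\gamma$ in $\Z_3$, the value of $Y$, $U$ or $V$, respectively, is a bijective function of $\gamma$. So the other entries are distinct too.
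\end{proof}

\begin{pro}\label{pro:3groups}
Every noncyclic $3$-group $G$ is strongly admissible.
\end{pro}

\begin{proof}
We use induction on $|G|$. Let $A\cong C_3^2$ be normal in $G$; it is liftable by Lemma~\ref{lem:field}. By Lemma~\ref{lem:lift}, we may assume that $G=A\langle r\rangle$ and $L=|G:A|\geq3$. If $r^L\neq1$, then $r$ has order $3L$, and Lemmas~\ref{lem:modular} and \ref{lem:27} apply.

Let $r^L=1$. If $L=3$, then $G$ is elementary abelian or nonabelian of order $27$, so Lemma~\ref{lem:field} or Lemma~\ref{lem:27} applies. If $L\geq9$, take $1\neq z\in A\cap Z(G)$. Since $r^3$ centralizes $A$, the subgroup $\langle z,r^{L/3}\rangle\cong C_3^2$ is central. It is liftable, and its quotient $C_3\times C_{L/3}$ is noncyclic. The result follows by induction.
\end{proof}

\subsection{The general case}

For one group we shall extend a strong complete mapping from a Sylow $3$-subgroup, using the following lemma.

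\begin{lem}\label{lem:39}
Let $Q$ be the nonabelian group of order $39$, let $C$ be a subgroup of order $3$, and put $D=Q\setminus C$. Then $(D,D,D,D)$ is matched.
\end{lem}

\begin{proof}
Write $Q=\F_{13}\times\Z_3$ with $(a,i)(b,j)=(a+3^ib,i+j)$, and $C=\{0\}\times\Z_3$. Put $(b_0,b_1,b_2)=(2,5,4)$, and take the pairs
\[
\bigl((2^k,i),\ (2^kb_i,k)\bigr),\qquad i\in\Z_3,\quad k\in\Z_{12}.
\]
The first entries run through $D$. Let $\ind$ be the logarithm to base $2$ in $\F_{13}^\times$, reduced modulo $3$; thus $\ind 3=1$. The permutation $(g,j)\mapsto(2g,j+1)$ has three orbits on $D$. Each has length $12$, and they are distinguished by $\ind g-j$.

For fixed $i$, each of the last three entries runs through one orbit. The invariants of these orbits are $\ind b_i$, $\ind(1+3^ib_i)-i$ and $\ind(b_i-1)$. For $i=0,1,2$, their values are $(1,0,2)$, $(1,0,2)$ and $(0,2,1)$, respectively. So every orbit occurs once in each entry.
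\end{proof}

\begin{thm}\label{thm:odd}
A group of odd order whose Sylow $3$-subgroups are trivial or noncyclic is strongly admissible.
\end{thm}

\begin{proof}
Let $G$ be a counterexample of least order. By Lemma~\ref{lem:lift},
\begin{equation}\label{eq:min}
G/N\text{ has a nontrivial cyclic Sylow $3$-subgroup for every liftable }N\neq1.
\end{equation}
By Lemma~\ref{lem:field}, it follows that $G$ has no nontrivial normal subgroup of order prime to $3$. So the Fitting subgroup $F$ is a $3$-group, and $C_G(F)\leq F$ by solvability. By Proposition~\ref{pro:3groups}, $G$ is not a $3$-group. By \eqref{eq:min} and Proposition~\ref{pro:frame}, $G$ has no elementary abelian normal $3$-subgroup of rank at least $4$.

Suppose first that every characteristic abelian subgroup of $F$ is cyclic. Take $g\in G$ of prime order greater than $3$. It centralizes the cyclic group $Z(F)$ but not $F$. By Lemma~\ref{lem:facts}(3), $F=EZ(F)$, where $E\trianglelefteq G$ is extraspecial of exponent $3$. By coprime action, $g$ acts nontrivially on $A=E/Z(E)$. Since $|\GL_2(3)|=48$, the even rank of $A$ is at least $4$.

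Now $E$ is liftable by Proposition~\ref{pro:central}, so \eqref{eq:min} applies to $G/E$. By Proposition~\ref{pro:frame}, the group $G/Z(E)$ has a strong complete mapping made of linear pieces over $A$. Lifting each piece by Proposition~\ref{pro:central} and patching, we obtain a strong complete mapping of $G$. This is a contradiction.

Therefore $G$ has an elementary abelian normal $3$-subgroup $A$ of rank $2$ or $3$. By \eqref{eq:min}, $G/A$ has a normal $3$-complement $AK/A$, where $K\neq1$ has order prime to $3$. The subgroup $C_K(A)$ is characteristic in $C_{AK}(A)=A\times C_K(A)$. So it is normal in $G$, and hence trivial. Since $|\GL_3(3)|=2^5\cdot3^3\cdot13$, we conclude that $|A|=27$, $|K|=13$, and $K$ acts irreducibly on $A$.

The Frattini argument gives $G=A\rtimes(K\rtimes C)$, where $C$ is a nontrivial cyclic $3$-group. The subgroup $C_C(K)$ fixes a nonzero vector of $A$, and its fixed space is $K$-invariant. Hence it is central in $G$. It must be trivial, as otherwise $G$ would have an elementary abelian normal subgroup of rank $4$. Thus $G/A$ is nonabelian of order $39$.

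By Lemmas~\ref{lem:39} and \ref{lem:lift}, the quadruple with all four terms equal to $G\setminus AC$ is matched. The Sylow subgroup $AC$ is strongly admissible by Proposition~\ref{pro:3groups}. Patching gives a strong complete mapping of $G$, the final contradiction.
\end{proof}

\section{Groups of even order}\label{sec:even}

\subsection{Lifting through a four-subgroup}

Here the subgroups that play the roles of $A$ and $B$ have orders $2$ and $4$. The idea of crossing a central involution by translating with a second involution goes back to Wilcox \cite{Wilcox}. The fourth entry imposes an additional condition, which we now describe.

Let $A\leq N$ be normal subgroups of a group $H$, where $A\cong C_2^2$ contains an involution $z\in Z(H)$, and let $x\in H$. Consider pairs $(g,y_g)$, where $g$ runs over a transversal of $\langle z\rangle$ in $xN$ and $y_g\in N$. Assume that each coset of $A$ in $N$, $xN$ and $x^{-1}N$ contains exactly two of the elements $y_g$, $gy_g$ and $g^{-1}y_g$, respectively, counted with multiplicity.

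Join distinct $g,g'$ by a red edge if $gy_gA=g'y_{g'}A$, and by a blue edge if $g^{-1}y_gA=g'^{-1}y_{g'}A$. The resulting multigraph is a union of alternating cycles. Number a cycle as $g_1,\ldots,g_{2k}$, starting with a red edge. Its \emph{holonomy} is
\[
(g_{2k}^{-2}g_{2k-1}^2)\cdots(g_2^{-2}g_1^2).
\]

\begin{lem}\label{lem:holonomy}
Suppose that every cycle, suitably numbered, has the same holonomy $h$, where $h\in A\setminus\{z\}$ centralizes $N$. Then $(xN,N,xN,x^{-1}N)$ is matched.
\end{lem}

\begin{proof}
Choose $a\in A\setminus\langle z\rangle$ with $xhx^{-1}\in\langle az\rangle$. Then $hv\in v\langle az\rangle$ for all $v\in x^{-1}N$.

We choose $v_g\in g^{-1}y_gA$ along each cycle, starting with an arbitrary $v_{g_1}$. Across a red edge from $g$ to $g'$, put $v_{g'}=g'^{-2}g^2v_gz$. Across a blue edge, put $v_{g'}=v_gz$. Going once round the cycle would return $hv_{g_1}\in v_{g_1}\langle az\rangle$. Hence the cosets $v_g\langle az\rangle$ differ at the two ends of every blue edge, and the cosets $g^2v_g\langle az\rangle$ differ at the two ends of every red edge.

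These cosets do not change when $v_g$ is multiplied on the right by $az$. By such multiplications, we can also make the cosets $gv_g\langle a\rangle$ distinct. Now take the pairs $(g,gv_g)$ and $(gz,gv_ga)$. Their entries form the cosets $g\langle z\rangle$, $gv_g\langle a\rangle$, $g^2v_g\langle az\rangle$ and $v_g\langle az\rangle$, which partition the four given sets.
\end{proof}

\begin{pro}\label{pro:four}
Let $G$ be a $2$-group with a normal subgroup $A\cong C_2^2$.
\begin{enumerate}
\item[$(1)$] If $N\trianglelefteq G$ is abelian, $A\leq N$, and $N/A$ is cyclic of order $2$ or $4$, then $N$ is liftable.
\item[$(2)$] If $G/A$ is cyclic of order at least $4$, then $G$ is strongly admissible.
\end{enumerate}
\end{pro}

\begin{proof}
In (1), let $x\in G$ be arbitrary. In (2), put $N=G$ and $x=1$. In both cases we must match $(xN,N,xN,x^{-1}N)$. Put $H=\langle x,N\rangle$, $N=A\langle w\rangle$, $q=|N:A|$ and $t=(x^{-1}wx)w$.

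Take $1\neq z\in A\cap Z(H)$ and $b\in A\setminus\langle z\rangle$. Call an index $i\in\{0,\ldots,q-1\}$ \emph{twisted} if $xw^i$ does not centralize $A$. Since $w$ commutes with $x^{-1}wx$, we have
\[
(xw^i)^2=x^2t^i,\qquad (xw^ib)^2=\begin{cases}x^2t^iz,&i\text{ twisted},\\ x^2t^i,&\text{otherwise}.\end{cases}
\]

Suppose first that $x$ centralizes $N/A$. For each $i$, let $g_{i,0},g_{i,1}$ be the elements $xw^i,xw^ib$ in some order, and pair $g_{i,j}$ with $w^{2i+j}$. Modulo $A$, the last three entries are $w^{2i+j}$, $xw^{3i+j}$ and $x^{-1}w^{i+j}$. Each takes every value twice.

With indices modulo $q$, a red edge joins $(i,0)$ to $(i-3^{-1},1)$, and a blue edge joins this vertex to $(i+2\cdot3^{-1},0)$. So there are exactly two cycles, distinguished by the parity of $i+j$. Each contains one vertex for every $i$. Numbering from a vertex with $j=0$, their holonomies are
\[
t^{-q/2}z^{k_0}\quad\text{and}\quad t^{q/2}z^{k_1},
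\]
where $k_0,k_1$ count the twisted $i$ for which $xw^ib$ lies on the cycle in question. The element $h_0=t^{q/2}=t^{-q/2}$ lies in $A$ and centralizes $N$.

The number of twisted indices is $0$ or $q$ in (1), and $0$ or $q/2$ in (2), so it is even. If it is positive, we can order the elements so that $k_0,k_1$ are both even, or so that both are odd. For one of these choices, the common holonomy differs from $z$. If no index is twisted, then $A\leq Z(H)$, and we choose $z\neq h_0$ at the outset. In either case Lemma~\ref{lem:holonomy} applies.

It remains to treat (1) when $q=4$ and $x$ inverts $N/A$. Then $t\in A$. Pair $xw^ib^j$ with $w^{i+j}$, for $0\leq i\leq3$ and $j=0,1$. Modulo $A$, the last three entries are $w^{i+j}$, $xw^{2i+j}$ and $x^{-1}w^{2i+j}$, and each takes every value twice. The cycles have vertex sets $\{(i,j),(i+2,j)\}$ and holonomy $t^{\pm2}=1$. Again Lemma~\ref{lem:holonomy} applies.
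\end{proof}

\subsection{Dihedral, semidihedral and quaternion groups}

One construction covers both the large groups of these types and the direct products involving $D_8$ or $Q_8$.

\begin{pro}\label{pro:maxclass}
Let $P$ be a dihedral, semidihedral or generalized quaternion $2$-group of order $4L$, and let $O$ be a strongly admissible group of odd order. Suppose that either $L\geq8$ and $O=1$, or $L=2$ and $O\neq1$. Then $P\times O$ is strongly admissible.
\end{pro}

\begin{proof}
Write $P=\langle r,s\rangle$, where $r$ has order $2L$, $z=r^L$ and $srs^{-1}=r^\kappa$. Here $(\kappa,s^2)$ is $(-1,1)$, $(-1,z)$ or $(L-1,1)$, and the last case occurs only for $L\geq8$.

Let $\{(\xi(g),g):g\in O\}$ be a strong complete mapping of $O$. Take $c\in O$, with $c\neq1$ if $O\neq1$. By right translation, $\{(\xi(gc^k),g):g\in O\}$ is a strong complete mapping for every integer $k$. In particular, $v_j(g)=\xi(gc^{2j})^{-1}g$ defines permutations $v_0,v_1$ of $O$.

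Put $J(t)=\lfloor2t/L\rfloor\in\Z_2$, so that $J(t+L/2)=J(t)+1$. Let $\gamma:O\to\Z_2$ be a function, to be chosen later. For $\tau=(t,g)\in T=\Z_{2L}\times O$ and $j\in\{0,1\}$, let
\[
\varepsilon=\varepsilon_j(\tau)=j+J(t-j)+\gamma(v_j(g)),
\]
represented by $0$ or $1$. Define the pairs
\begin{align*}
R_j(\tau)&=\bigl((r^{t+2j},\ \xi(gc^{2j})),\ (r^{3t}s^{\varepsilon},\ g)\bigr),\\
F_j(\tau)&=\bigl((r^{1-t+2j}s,\ \xi(gc^{-2j})),\ (r^{3t}s^{1-\varepsilon},\ g)\bigr).
\end{align*}
Replacing $t$ by $t+L$ multiplies the first two entries by $z$ and leaves the last two unchanged. For each of $R_0,R_1,F_0,F_1$, we shall let $\tau$ run over a transversal of $\langle(L,1)\rangle$ in $T$.

\emph{The last two entries.} These do not depend on the transversals. For $R_j(\tau)$, their $P$-components are $r^{4t+2j}s^\varepsilon$ and $r^{2(t-j)}s^\varepsilon$. For $F_j(\tau)$, use $(r^ns)^2=r^{n(1+\kappa)}s^2$. Each of the two $P$-components then has the form $r^{1+2j+\mu t+\delta}s^\varepsilon$, where $\mu\equiv4\pmod8$ is a constant and $\delta\in\{0,L\}$ depends only on $\varepsilon$.

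Fix $\varepsilon$, $j$ and $g$. The residues $t$ modulo $L$ with $\varepsilon_j(t,g)=\varepsilon$ represent every residue modulo $L/2$ once. So $4t$ and $\mu t$ each run once through the multiples of $4$ in $\Z_{2L}$. For fixed $j$, all $O$-components are bijective functions of $g$. Thus the third entries of the $R_j$ cover the elements $(r^ns^\varepsilon,g)$ with $n$ even exactly once. The third entries of the $F_j$ cover those with $n$ odd exactly once, and so do their fourth entries.

Finally, the fourth entry of $R_j(\tau)$ determines $\varepsilon$, $v_j(g)$ and $t-j$ modulo $L$. By the definition of $\varepsilon$, it determines $j$, and then $g$ and $t$ modulo $L$. So these entries cover the elements with $n$ even exactly once.

\emph{The first two entries.} Put $d=(2,c^2)\in T$, and write $T$ multiplicatively. Let $S$ be a transversal of $\langle(L,1)\rangle$ in $T$, and let $S'=T\setminus S$. Use
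\[
R_0\text{ on }S,\qquad R_1\text{ on }S'd^{-1},\qquad F_0\text{ on }Sd^{-1},\qquad F_1\text{ on }S'.
\]
The first entry of $R_j(\tau)$ is an injective function of $\tau d^j$, and that of $F_j(\tau)$ is an injective function of $\tau d^{-j}$. Hence the first entries are distinct.

For each $\tau=(t,g)$, exactly two of the chosen pairs have a second entry of the form $(r^{3t}s^e,g)$ with $e\in\{0,1\}$. One has $e=\varepsilon_0(\tau)$ or $e=1-\varepsilon_1(\tau)$, according as $\tau\in S$ or not. The other has $e=1-\varepsilon_0(\tau)$ or $e=\varepsilon_1(\tau)$, according as $\tau d\in S$ or not. Call $\tau$ a \emph{break} if $\varepsilon_0(\tau)\neq\varepsilon_1(\tau)$. Then the second entries are distinct provided that
\begin{equation}\label{eq:break}
\tau\text{ is a break whenever exactly one of }\tau,\ \tau d\text{ lies in }S.
\end{equation}
Suppose that every orbit of $d$ on $T/\langle(L,1)\rangle$ contains the image of a break. For each orbit, of length $k$ say, choose such a break $\tau$ and put $\tau d,\tau d^2,\ldots,\tau d^k$ in $S$. This gives \eqref{eq:break}. So it remains to find a break in each orbit.

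If $O=1$ and $L\geq8$, the orbits are the two parity classes. Since $J(0)=J(1)=J(2)$, both $t=1$ and $t=2$ are breaks.

If $L=2$, the orbits are the sets $\{t\}\times g\langle c\rangle$, and $(t,g)$ is a break exactly when $\gamma(v_0(g))\neq\gamma(v_1(g))$. Form a multigraph on $O$ with one edge $\{v_0(g),v_1(g)\}$ for each $g\in O$. Since $c^2\neq1$, it has no loops, and it is a union of cycles.

Select two edges from each cycle, and also two edges indexed by each coset $g\langle c\rangle$. These selections define two matchings on the set of edges, and the union of two matchings is bipartite. One side of a bipartition contains an edge from each coset and omits an edge from each cycle. That side is a forest. Take $\gamma$ to be a proper $2$-colouring of this forest. Then every orbit contains a break.
\end{proof}

\subsection{The case of $2$-groups}

\begin{thm}\label{thm:two}
Every noncyclic $2$-group $G$ other than $D_8$ and $Q_8$ is strongly admissible.
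\end{thm}

\begin{proof}
We use induction on $|G|$. By Theorem~\ref{thm:small}, we may assume that $|G|\geq32$. By Lemma~\ref{lem:facts}(1) and Proposition~\ref{pro:maxclass}, we may assume that $G$ has a normal subgroup $A\cong C_2^2$. By Proposition~\ref{pro:four}(2), we may assume that $R=G/A$ is noncyclic. The subgroup $C=C_G(A)/A$ has index at most $2$ in $R$, so $R'\leq\Phi(R)\leq C$.

Choose a normal subgroup $N/A$ of order $2$ in $R$, as follows. Take it in $R'$ if $R$ is nonabelian, in $\Phi(R)$ if $R$ is abelian but not elementary abelian, and in $C$ otherwise. Then $G/N$ is noncyclic. Also $N$ is abelian, because $A\leq Z(N)$ and $N/A$ is cyclic. So $N$ is liftable by Proposition~\ref{pro:four}(1). By induction and Lemma~\ref{lem:lift}, we are done unless $G/N$ is $D_8$ or $Q_8$.

In that case $|R|=16$ and $|R'|=4$. Let $N_1$ be the preimage of $R'$. By Lemma~\ref{lem:facts}(4), $N_1/A\cong C_4$ and $G/N_1\cong C_2^2$. Again $N_1$ is abelian, and hence liftable. Since $C_2^2$ is strongly admissible, so is $G$.
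\end{proof}

\section{Summary and concluding remarks}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Lemma~\ref{lem:nec}. Suppose that the conditions hold. Then $O$ is strongly admissible by Theorem~\ref{thm:odd}. If $P\not\cong D_8,Q_8$, then $P$ is trivial or strongly admissible by Theorem~\ref{thm:two}, so $P\times O$ is strongly admissible. If $P$ is $D_8$ or $Q_8$, then $O\neq1$, and Proposition~\ref{pro:maxclass} applies.
\end{proof}

Corollary~\ref{cor:main} follows, since groups of odd order and nilpotent groups have the form $P\times O$. A group of twice odd order has no complete mapping, so Evans's problem is now settled for every order not divisible by $4$. Moreover, by Lemmas~\ref{lem:lift} and \ref{lem:field}, $G$ is strongly admissible whenever it has a normal subgroup of order prime to $6$ whose quotient satisfies the conditions of Theorem~\ref{thm:main}.

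The natural next case is that of arbitrary solvable groups. Section~\ref{sec:three} relies on the invertibility of $1+\beta$, which can fail when an element of even order acts on a normal $3$-subgroup. The third and fourth entries are then linked along cycles, as in Lemma~\ref{lem:holonomy}, and the two methods would have to be combined. We do not know whether $D_8$ and $Q_8$ are the only groups that fail to be strongly admissible although they have neither a nontrivial cyclic Sylow $2$-subgroup nor a nontrivial cyclic Sylow $3$-subgroup with a normal complement.

\end{document}
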